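\documentclass[11pt]{article}
\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\def\QED{\mbox{\rule[0pt]{1.5ex}{1.5ex}}}
\def\proof{\noindent{\it Proof: }}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bY}{\mathbf{Y}}

\begin{document}
\title{On the Secure Degrees of Freedom of Finite State Compound Wiretap and Broadcast Channels - Closing the Gap Between Khisti's Bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We find the secure degrees of freedom (DoF) of three classes of finite state compound channels with $M$ transmit antennas. The first is the compound wiretap channel. For single antenna receivers with at least $M$ states each, Khisti showed that the secure DoF lie between $1-\frac1M$ and $1-\frac{1}{M^2-M+1}$. We prove that the outer bound is achievable, however many states there are. With $N_1\le M$ antennas at the legitimate receiver and $N_2\le M$ at the eavesdropper, the exact value is $\frac{N_1M(M-N_2)}{M(M-N_2)+N_1N_2}$. The second is the compound multiple antenna broadcast channel with any number of users, each having at least $M$ states. Every user may demand an arbitrary set of messages and be denied another arbitrary set. We determine the entire secure DoF region. The third is Khisti's two user private broadcast channel, whose region we determine for all numbers of states. The results hold for constant real or complex channels, under strong secrecy, whenever the channel coefficients are algebraically independent. The schemes align signals along monomials in rescaled channel coefficients. The monomials absorb the uncertainty about the state, while the scaling factors, which are algebraic numbers of our choice, decide what each user can see.
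\end{abstract}

\section{Introduction}
A transmitter with several antennas can keep a message secret by steering it away from the eavesdropper, or by steering artificial noise away from the legitimate receiver. Suppose that it has $M$ antennas and that the two receivers have $N_1\le M$ and $N_2\le M$. If both channels are known exactly, the secrecy capacity is known \cite{KW,OH}, and generic channels have $\min(N_1,M-N_2)$ secure degrees of freedom (DoF). Both kinds of steering rely on exact channel knowledge. It is therefore important to know how much secrecy survives when the transmitter is uncertain about both channels.

The compound wiretap channel of Liang, Kramer, Poor and Shamai \cite{LKPS} is the basic model for this question. Each of the two channels is known only to belong to a given set, and one code must be reliable and secure for every pair of states. Liang et al. gave inner bounds, and an outer bound determined by the worst pair. Exact results are available under additional structure, such as degradedness \cite{LKPS}, uncertainty sets bounded in norm \cite{SL}, or a known legitimate channel \cite{HY}. The version with a confidential message for each of two users was studied in \cite{KLSD}. With many generic states on both sides, however, neither receiver has a common null space, and beamforming no longer helps.

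A similar difficulty arises without secrecy. Weingarten, Shamai and Kramer \cite{WSK} conjectured that the DoF of the compound broadcast channel fall to one as the number of states grows. Gou, Jafar and Wang \cite{GJW}, and independently Maddah-Ali \cite{MA}, disproved this. Their idea, which builds on \cite{CJ,MGMK}, is to modulate symbols on a large set of monomials in the coefficients of \emph{all} the possible states. Multiplication by any one coefficient leaves such a set almost unchanged. Hence an alignment can be made to hold in any finite number of states at no cost in DoF. This is the idea that we apply here.

Khisti \cite{Khisti} brought the same idea to the compound wiretap channel with single antenna receivers. For at least $M$ states on each side he obtained $1-\frac1M$ secure DoF, by aligning at one of the two receivers. He also proved the outer bound $1-\frac1{M^2-M+1}$, which shows that the worst pair does not determine the answer. For $M=2$ these values are $\frac12$ and $\frac23$. His bounds for two confidential messages do not meet either. We know of no later work that closes these gaps, or that finds the corresponding value for multiple antenna receivers. In this paper we solve all three problems. They follow from a description of the secure DoF region for any number of users with arbitrary demands and arbitrary secrecy requirements.

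The outer bound can be met only by aligning at both receivers at once. The artificial noise must collapse at the legitimate receiver while the message spreads out. At the eavesdropper the whole signal must collapse while the noise spreads out to cover it. Putting the coefficients of both receivers into the monomials does not accomplish this, because everything then collapses everywhere. Our remedy is to factor each channel coefficient into an algebraic number, which we choose, and a remaining factor. Only the remaining factors enter the monomials. All states of a user then behave like one channel of our own design. We design that channel so that each antenna can send a polynomial whose values at fixed points are the message symbols. A user sees poles at the points that it is meant to decode, and nowhere else.

Several ingredients come from earlier work. The number $1-\frac1{M^2-M+1}$ is also the sum secure DoF of the $M$ user multiple access wiretap channel with one state at each receiver, found by Xie and Ulukus \cite{XU}. For the single antenna wiretap channel our scheme carries their pattern of alignment over to many states. Related alignments of artificial noise in $X$ networks appear in \cite{WXSP}. Storing secrets as values of a random polynomial is due to Shamir \cite{Shamir} and to Franklin and Yung \cite{FY}. Separating desired poles from an undesired polynomial part is the cross subspace alignment of Jia, Sun and Jafar \cite{JSJ}. Algebraic irrational gains were used for alignment by Etkin and Ordentlich \cite{EO}. Superposing many layers of one finite constellation, as a substitute for Diophantine approximation, is in the spirit of \cite{WSV,SB}.

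Section \ref{sec:wiretap} states the wiretap results and explains the scheme on an example. Section \ref{sec:bc} gives the general region, and Section \ref{sec:private} treats the private broadcast channel. Section \ref{sec:discussion} describes the cases that remain open. The longer proofs are in the Appendix.

\section{Compound Wiretap Channel}\label{sec:wiretap}
The transmitter has $M\ge2$ antennas. User $k$ has $N_k\le M$ antennas and $J_k<\infty$ possible states. In state $j$ it receives
\begin{equation}\label{eq:model}
\by^{[k]}_j(t)=\bH^{[k]}_j\bx(t)+\mathbf{z}^{[k]}_j(t),\qquad t=1,\ldots,T.
\end{equation}
Here $\bH^{[k]}_j$ is a constant $N_k\times M$ matrix, the noise is white Gaussian with unit variance, and the input has average power at most $P$. All quantities lie in $\mathbb{F}=\mathbb{R}$ or in $\mathbb{F}=\mathbb{C}$. We put $\kappa=1$ in the real setting and $\kappa=2$ in the complex setting. Logarithms are to base two.

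Everyone knows the list of matrices. Each receiver knows its own state, and the transmitter does not. We call the channel \emph{generic} if the entries of all the matrices are algebraically independent over $\mathbb{Q}$. This holds almost surely when the entries have a joint density.

In the wiretap channel, user 1 is the legitimate receiver and user 2 is the eavesdropper. The message $W$ is uniform with rate $R$, and the encoder may randomize. Write $\bY^{[k]}_j$ for a block of $T$ outputs. The rate is achievable if, as $T\to\infty$, the error probability of user 1 tends to zero in every state and $I(W;\bY^{[2]}_j)\to0$ for every $j$. Our outer bounds need only $I(W;\bY^{[2]}_j)=o(T)$. With $C_s(P)$ the supremum of achievable rates, the number of secure DoF is
\begin{equation}
d=\lim_{P\to\infty}\frac{C_s(P)}{\frac{\kappa}{2}\log P}.
\end{equation}

\noindent{\it Remark:} The same model describes secure multicast to $J_1$ receivers in the presence of $J_2$ eavesdroppers who do not collude.

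\subsection{Secure Degrees of Freedom of the Compound Wiretap Channel}
\subsection*{Case 1: $N_1=N_2=1$}
If $\min(J_1,J_2)<M$, one of the users has a common null space and $d=1$. For $J_1,J_2\ge M$, the bounds of \cite{Khisti} for almost all real channels are
\begin{equation}\label{eq:khisti}
1-\frac1M\;\le\;d\;\le\;1-\frac1{M^2-M+1}.
\end{equation}

\begin{theorem}\label{thm:miso}
The generic real or complex compound wiretap channel with single antenna receivers and $J_1,J_2\ge M$ has exactly $1-\frac1{M^2-M+1}$ secure DoF.
\end{theorem}

This is a special case of Theorem \ref{thm:region} below. Here we explain the idea for $M=2$, where the target is $\frac23$. Let $\alpha=2^{1/3}$. The antennas send
\begin{equation}
x_1=u_1+\alpha v_1,\qquad x_2=u_2+(\alpha-1)v_2,
\end{equation}
where $u_1,u_2$ carry the message and $v_1,v_2$ are artificial noise.

For a state $(h_1,h_2)$ of user 1, define $g_1=\alpha h_1$ and $g_2=(\alpha-1)h_2$. Its noiseless output is
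\begin{equation}\label{eq:ex1}
\frac1\alpha\,g_1u_1+\frac1{\alpha-1}\,g_2u_2+(g_1v_1+g_2v_2).
\end{equation}
For a state $(h_1',h_2')$ of user 2, define $g_1'=h_1'$ and $g_2'=h_2'$. Its noiseless output is
\begin{equation}\label{eq:ex2}
\alpha\,(g_1'v_1+g_2'v_2)+(g_1'u_1+g_2'u_2-g_2'v_2).
\end{equation}

Let each of the four symbols be an integer combination of monomials in the numbers $g$ and $g'$ of all $J_1+J_2$ states. Then a sum such as $g_1v_1+g_2v_2$ takes hardly more values than one symbol. The numbers $1,\frac1\alpha,\frac1{\alpha-1}$ remain distinct directions. By \eqref{eq:ex1}, user 1 sees three directions, two of which carry the message alone. By \eqref{eq:ex2}, user 2 sees two directions, and the two noise symbols fill both. Thus two thirds of the legitimate signal space is secure in every pair of states.

\subsection*{Case 2: Arbitrary $N_1$ and $N_2$}
\begin{theorem}\label{thm:mimo}
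The generic real or complex compound wiretap channel with $N_1,N_2\le M$ and $J_1,J_2\ge M$ has exactly
\begin{equation}
d=\frac{N_1M(M-N_2)}{M(M-N_2)+N_1N_2}
\end{equation}
secure DoF.
\end{theorem}

In the example above, each antenna sends the value at $\alpha$ of a random linear polynomial. The message symbol is its value at $0$ for the first antenna and at $1$ for the second. The general scheme uses polynomials of higher degree.

For instance, take $M=3$ and $N_1=N_2=2$, and let $\alpha=2^{1/7}$. Each receive antenna then resolves seven directions. Each transmit antenna uses a polynomial with six coefficients, and two of its values are message symbols. At user 1 the twelve noise symbols align into eight of the fourteen directions, and the six message symbols take the rest. At user 2 the whole signal occupies twelve directions, all filled by noise. This gives $\frac67$ secure DoF. Theorem \ref{thm:mimo} is proved in the next section.

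\section{Compound Broadcast Channel with Confidential Messages}\label{sec:bc}
Now let \eqref{eq:model} hold for users $k=1,\ldots,K$. There are $L$ independent uniform messages $W_1,\ldots,W_L$. User $k$ has two disjoint sets $\cD_k,\cS_k\subseteq\{1,\ldots,L\}$. In every state $j$ it must decode $W_{\cD_k}$, and we require $I(W_{\cS_k};\bY^{[k]}_j)\to0$. Each message is demanded by at least one user.

The secure DoF region is the closure of the set of tuples $d_m=\lim_{P\to\infty}R_m(P)/(\frac\kappa2\log P)$ obtained from achievable rates. We write $d(\mathcal{A})=\sum_{m\in\mathcal{A}}d_m$, and similarly $R(\mathcal{A})$.

\subsection{Interference Alignment in Algebraic Dimensions}
Let $g_1,\ldots,g_\Gamma\in\mathbb{F}$ be algebraically independent over $\mathbb{Q}$, and let $\mathbb{L}=\mathbb{Q}(g_1,\ldots,g_\Gamma)$. For an integer $Q\ge2$ define the constellation
\begin{equation}
\mathcal{B}_Q=\Big\{\sum_{\mathbf{e}\in\{0,\ldots,Q-1\}^\Gamma}c_{\mathbf{e}}\,g_1^{e_1}\cdots g_\Gamma^{e_\Gamma}\;:\;c_{\mathbf{e}}\in\{0,\ldots,Q-1\}\Big\}.
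\end{equation}
A uniform symbol from $\mathcal{B}_Q$ carries $b=Q^\Gamma\log Q$ bits. The following is the monomial construction of \cite[Lemma 1]{GJW}, expressed in terms of entropy.

\begin{lemma}\label{lem:entropy}
Let $\Phi$ be a fixed matrix with entries in $\mathbb{Q}[g_1,\ldots,g_\Gamma]$. Let $\bu$ have independent entries, uniform on $\mathcal{B}_Q$. Then $H(\Phi\bu)=b\,(\mathrm{rank}\,\Phi+o(1))$ as $Q\to\infty$.
\end{lemma}
\proof Let $\rho$ be the rank. Choose $\rho$ independent columns and condition on the entries of $\bu$ outside them. Then $\Phi\bu$ determines the remaining $\rho$ entries, so $H(\Phi\bu)\ge\rho b$.

For the other direction, clear denominators and choose $\rho$ rows that span the row space. The corresponding entries of $\Phi\bu$ determine all the others. For a constant $C$ depending only on $\Phi$, each entry is an integer polynomial with degree less than $Q+C$ in each variable and coefficients at most $CQ$ in magnitude. Its entropy is therefore at most $(Q+C)^\Gamma\log(2CQ+1)=b(1+o(1))$. \hfill\QED

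\medskip
Next fix $n\ge1$ and let $\alpha=2^{1/n}$, which has degree $n$ over $\mathbb{Q}$. The $g$'s are also algebraically independent over $\mathbb{Q}(\alpha)$. Hence $1,\alpha,\ldots,\alpha^{n-1}$ are linearly independent over $\mathbb{L}$. These are our $n$ directions.

Suppose that every channel coefficient is a polynomial in the $g$'s with coefficients in $\mathbb{Q}(\alpha)$. A \emph{linear scheme} is an input of the form
\begin{equation}\label{eq:linear}
\bx=\sum_{m=1}^L\mathbf{B}_m\bu_m+\mathbf{B}_0\bv,
\end{equation}
where the matrices $\mathbf{B}_m$ have entries in $\mathbb{Q}(\alpha)$. The vector $\bu_m$ holds $\beta_m$ symbols for message $m$, and $\bv$ holds the artificial noise. The next lemma reduces achievability to linear algebra over $\mathbb{L}$.

\begin{lemma}\label{lem:rates}
Let the symbols in \eqref{eq:linear} range over $\mathbb{L}$. Suppose that for every user $k$ and state $j$:
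\begin{enumerate}
\item[(D)] $\bH^{[k]}_j\bx=\mathbf{0}$ implies $\bu_m=\mathbf{0}$ for all $m\in\cD_k$;
\item[(S)] for any values of $\bu_m$, $m\in\cS_k$, the other symbols can be chosen so that $\bH^{[k]}_j\bx=\mathbf{0}$.
\end{enumerate}
Then $(\beta_1/n,\ldots,\beta_L/n)$ is in the secure DoF region.
\end{lemma}
The proof is given in Appendix \ref{app:rates}.

\subsection{Secure Degrees of Freedom of the Compound Broadcast Channel}
For the outer bound, a user needs enough states that no subspace of inputs looks unusually small in all of them.

\begin{definition}
A user with $N$ antennas is \emph{saturated} if some nonempty set $\mathcal{J}$ of its states satisfies
\begin{equation}\label{eq:sat}
\frac1{|\mathcal{J}|}\sum_{j\in\mathcal{J}}\dim(\bH_jV)\ge\frac NM\dim V\qquad\mbox{for every subspace }V\subseteq\mathbb{C}^M.
\end{equation}
\end{definition}

\begin{lemma}\label{lem:sat}
In a generic channel, a user with $N$ antennas and $J$ states is saturated in each of the following cases:
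\begin{enumerate}
\item[(a)] $N$ divides $M$ and $J\ge\frac MN$;
\item[(b)] $N<M$, $M-N$ divides $M$ and $J\ge\frac M{M-N}$;
\item[(c)] $N<M$ and $J\ge\frac MN+\frac M{M-N}$.
\end{enumerate}
In particular, it is saturated whenever $J\ge M$.
\end{lemma}
The proof is given in Appendix \ref{app:sat}. Our main result is the following.

\begin{theorem}\label{thm:region}
Consider a generic real or complex compound broadcast channel. Let $\mathcal{R}$ be the set of nonnegative tuples $(d_1,\ldots,d_L)$ for which there is a number $\xi\ge d_1+\cdots+d_L$ such that, for every user $k$,
\begin{eqnarray}
d(\cD_k)+\frac{N_k}M\big(\xi-d(\cD_k)\big)&\le&N_k,\label{eq:dec}\\
d(\cS_k)&\le&\Big(1-\frac{N_k}M\Big)\big(\xi-d(\cD_k)\big).\label{eq:sec}
\end{eqnarray}
The secure DoF region contains $\mathcal{R}$ for any finite numbers of states. It equals $\mathcal{R}$ if every user is saturated, and hence if $J_k\ge M$ for all $k$.
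\end{theorem}

The number $\xi$ is the dimension of the whole transmitted signal, artificial noise included. User $k$ receives at least a fraction $N_k/M$ of the part that it does not want. Inequality \eqref{eq:dec} says that this fraction must fit beside the desired messages. Inequality \eqref{eq:sec} says that the secrets must fit in the remaining fraction.

\medskip
\proof Achievability is proved in Appendix \ref{app:ach}. Here we prove the outer bound. We show that for every point of the secure DoF region there is a $\xi\ge\sum_md_m$ for which \eqref{eq:dec} and \eqref{eq:sec} hold at each saturated user, whether or not the other users are saturated. Constants in $O(\cdot)$ depend only on the channel, and $o(T)$ refers to fixed $P$.

Let $\gamma=1/\max_{k,j}\|\bH^{[k]}_j\|^2$, with the spectral norm. Let $\tilde\bX$ be the input block $\bX$ plus white Gaussian noise of variance $\gamma$. Errors and leakages depend on one output at a time. We may therefore generate an output with matrix $\bH$ as $\bH\tilde\bx(t)$ plus independent Gaussian noise of covariance $\mathbf{I}-\gamma\bH\bH^\dagger$. Then the messages, $\bX$, $\tilde\bX$ and the outputs form a Markov chain in this order.

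Define $\Xi$ by $T\Xi=I(\bX;\tilde\bX)$, so that $\Xi\le M\frac\kappa2\log P+O(1)$. Every message can be decoded from $\tilde\bX$. By Fano's inequality, for any set $\mathcal{A}$ of messages,
\begin{equation}\label{eq:resid}
I(\bX;\tilde\bX|W_{\mathcal{A}})=T\Xi-I(W_{\mathcal{A}};\tilde\bX)=T\big(\Xi-R(\mathcal{A})\big)+o(T).
\end{equation}
In particular $\Xi\ge\sum_mR_m-o(1)$.

We use the Brascamp--Lieb inequality in the following form. The finiteness criterion is from \cite{BCCT}, and the entropy formulation is from \cite{CC}. Let $B_j$ be surjective linear maps on a finite dimensional real space, and let $p_j>0$. Suppose that $\dim V\le\sum_jp_j\dim(B_jV)$ for all subspaces $V$, with equality for the whole space. Then there is a finite constant $c$ such that
\begin{equation}\label{eq:bl}
h(X)\le\sum_jp_jh(B_jX)+c
\end{equation}
for every random vector $X$ with finite differential entropy and finite second moments.

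Fix a saturated user and drop its index $k$. Take $B_j=\bH_j$ and $p_j=\frac M{N|\mathcal{J}|}$ for $j\in\mathcal{J}$. In the real setting the hypothesis follows from \eqref{eq:sat} by complexifying $V$. In the complex setting it must be checked for real subspaces $V$ of $\mathbb{C}^M$. The function $f(V)=\sum_jp_j\dim_{\mathbb{R}}(\bH_jV)-\dim_{\mathbb{R}}V$ is submodular. With $V'=\sqrt{-1}\,V$, we have
\[
2f(V)=f(V)+f(V')\ge f(V+V')+f(V\cap V')\ge0,
\]
because $V+V'$ and $V\cap V'$ are complex subspaces.

Apply \eqref{eq:bl} to $\tilde\bx(t)$ conditioned on $W_\cD$ and $\tilde\bx(1),\ldots,\tilde\bx(t-1)$, and sum over $t$. Dropping conditioning and adding independent noise can only increase entropy, so
\[
h(\tilde\bX|W_\cD)\le\sum_{j\in\mathcal{J}}p_j\,h(\bH_j\tilde\bX|W_\cD)+cT\le\sum_{j\in\mathcal{J}}p_j\,h(\bY_j|W_\cD)+cT.
\]
The entropies of the noise blocks are $O(T)$. By \eqref{eq:resid}, some $j\in\mathcal{J}$ therefore satisfies
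\begin{equation}\label{eq:lower}
I(\bX;\bY_j|W_\cD)\ge\frac NM\,T\big(\Xi-R(\cD)\big)-O(T).
\end{equation}

Since $W_\cD$ is decoded in state $j$,
\begin{eqnarray}
TR(\cD)&\le&I(\bX;\bY_j)-I(\bX;\bY_j|W_\cD)+o(T)\notag\\
&\le&TN\frac\kappa2\log P-\frac NM\,T\big(\Xi-R(\cD)\big)+O(T).\label{eq:c1}
\end{eqnarray}
Secrecy and decodability give $I(W_\cS;\bY_j|W_\cD)\le I(W_\cS;\bY_j)+H(W_\cD|\bY_j)=o(T)$. Hence, by data processing and \eqref{eq:resid},
\begin{eqnarray}
I(\bX;\bY_j|W_\cD)&=&I(W_\cS;\bY_j|W_\cD)+I(\bX;\bY_j|W_\cD,W_\cS)\notag\\
&\le&T\big(\Xi-R(\cD)-R(\cS)\big)+o(T).\notag
\end{eqnarray}
Comparing this with \eqref{eq:lower}, we get
\begin{equation}\label{eq:c2}
R(\cS)\le\Big(1-\frac NM\Big)\big(\Xi-R(\cD)\big)+O(1).
\end{equation}
Let $T\to\infty$ and then $P\to\infty$, along subsequences on which $\Xi/(\frac\kappa2\log P)$ converges, and call the limit $\xi$. Then \eqref{eq:c1} and \eqref{eq:c2} become \eqref{eq:dec} and \eqref{eq:sec}. Since $0\le\xi\le M$, the conclusion extends to the closure. \hfill\QED

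\medskip
\noindent{\it Proof of Theorems \ref{thm:miso} and \ref{thm:mimo}:} Take $L=1$, $\cD_1=\cS_2=\{1\}$ and $\cS_1=\cD_2=\emptyset$. If $N_2=M$, then \eqref{eq:sec} for user 2 gives $d=0$. Otherwise it says that $\xi-d\ge\frac{N_2}{M-N_2}d$. At the least such $\xi$, inequality \eqref{eq:dec} for user 1 reads
\[
d\Big(1+\frac{N_1N_2}{M(M-N_2)}\Big)\le N_1.
\]
For user 2, \eqref{eq:dec} says only that $\xi\le M$, which already follows from \eqref{eq:dec} for user 1. This proves Theorem \ref{thm:mimo}. Theorem \ref{thm:miso} is the case $N_1=N_2=1$. \hfill\QED

\begin{corollary}\label{cor:K}
Consider a generic channel with $K\ge2$ users, each having $N<M$ antennas and at least $M$ states. Each user demands its own message and must learn nothing about the others jointly. The total number of secure DoF is $\frac{KN(M-N)}{M+(K-2)N}$.
\end{corollary}
\proof The region is convex and symmetric, so we may take all $d_m$ equal to $d$. Then \eqref{eq:sec} says that $\xi-d\ge\frac{M(K-1)}{M-N}d$, which implies $\xi\ge Kd$. Substitute the least such $\xi$ in \eqref{eq:dec}. \hfill\QED

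\medskip
\noindent{\it Remark:} With single antenna users, one message per user and no secrecy, Theorem \ref{thm:region} returns the total $\frac{MK}{M+K-1}$ of \cite{GJW,MA}. Corollary \ref{cor:K} gives the same expression with $M-1$ in place of $M$. Confidentiality among all the users thus costs exactly one transmit antenna.

\section{Compound Private Broadcast Channel}\label{sec:private}
The private broadcast channel of \cite{Khisti} has two single antenna users, with $\cD_1=\cS_2=\{1\}$ and $\cD_2=\cS_1=\{2\}$. Assume that $J_1\le J_2$. The bounds of \cite{Khisti} on the total secure DoF are $\frac{2(M-1)}M$ and $\frac{2M-1}M$ when $J_1<M\le J_2$. They are $\frac{2(M-1)}{M+1}$ and $\frac{2M}{M+1}$ when $J_1\ge M$.

\subsection{Secure Degrees of Freedom of the Private Broadcast Channel}
For $M\ge3$ the answer lies strictly between these bounds in both cases.

\begin{theorem}\label{thm:private}
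The secure DoF region of the generic real or complex private broadcast channel consists of the pairs $d_1,d_2\ge0$ that satisfy:
\begin{enumerate}
\item[(a)] $d_1\le1$ and $d_2\le1$, if $J_2<M$;
\item[(b)] $d_1\le1$ and $\frac{d_1}{M-1}+d_2\le1$, if $J_1<M\le J_2$;
\item[(c)] $(M^2-M+1)\max(d_1,d_2)+(M-1)\min(d_1,d_2)\le M(M-1)$, if $J_1\ge M$.
\end{enumerate}
The totals are $2$, $2-\frac1{M-1}$ and $2-\frac2M$, respectively.
\end{theorem}
\proof In case (a), each message is sent in the common null space of the other user. In case (c), Theorem \ref{thm:region} applies. The least $\xi$ allowed by \eqref{eq:sec} is $d_1+d_2+\frac{\max(d_1,d_2)}{M-1}$, and substituting it in \eqref{eq:dec} gives the stated inequality.

In case (b), user 2 is saturated. Its two inequalities are $d_2+\frac{\xi-d_2}M\le1$ and $d_1\le(M-1)\frac{\xi-d_2}M$. Together with the single antenna bound $d_1\le1$, they give the outer bound. The point $(0,1)$ is reached by zero forcing. We can time share, and we can lower a rate by replacing message bits with random bits. It thus remains to reach $(1,\frac{M-2}{M-1})$.

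Choose a common null vector of user 1 whose first entry is $1$ and whose other entries are rational functions of the coefficients of user 1. Use this vector in place of the first antenna. This invertible change of inputs alters the power by at most a constant factor. The first coefficient of user 1 is now zero in every state, and all the other coefficients are still algebraically independent.

Let $n=M-1$ and $\alpha=2^{1/n}$. In each state of user 1 write $h_i=\alpha^{i-2}g_i$ for $i\ge2$. In each state of user 2 denote the coefficients by $g_i'$. Send
\[
x_1=v+\sum_{e=1}^{M-2}\alpha^eu_{2,e},\qquad x_i=u_{1,i}\quad(i=2,\ldots,M).
\]
The noiseless outputs of users 1 and 2 are
\[
\sum_{i=2}^M\alpha^{i-2}g_iu_{1,i}\qquad\mbox{and}\qquad\Big(g_1'v+\sum_{i=2}^Mg_i'u_{1,i}\Big)+\sum_{e=1}^{M-2}\alpha^eg_1'u_{2,e}.
\]
Each desired symbol has a power of $\alpha$ to itself, so (D) holds. User 1 does not see $\bu_2$, and at user 2 a suitable $v$ cancels any $\bu_1$, so (S) holds. Lemma \ref{lem:rates} completes the proof. \hfill\QED

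\section{Discussion on Channels with Few States}\label{sec:discussion}
For two single antenna users, the results above cover all numbers of states. With multiple antenna receivers, or with more users, Theorem \ref{thm:region} is exact when every user is saturated. Otherwise $\mathcal{R}$ is only an inner bound. Theorem \ref{thm:private}(a) and (b) show that it can then be improved, and we do not determine the region in general. For $N\le M/2$, Lemma \ref{lem:sat}(c) shows that saturation holds once $J\ge\frac MN+2$. This is only two states beyond the point at which the common null space disappears.

Some condition like genericity is necessary, since no secrecy is possible when the two users of a wiretap channel share a state. Finiteness of the state sets is also used in an essential way. The number of monomials grows exponentially with the number of states, so our schemes approach their DoF only at very high power.

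\section{Conclusion}
We have determined the secure DoF of the generic finite state compound wiretap channel with at least $M$ states at each receiver. For single antenna receivers, Khisti's outer bound is the exact value. The same construction gives the secure DoF region for any pattern of demands and secrecy requirements. Once all users are saturated, further states cost nothing.

The monomials of \cite{GJW} make an alignment hold in many states at once. Building them from rescaled coefficients also lets us choose a different alignment for each user. The remaining questions are the region for users that are not saturated, and the secure DoF when the states form a continuum.

\appendix
\section{Proof of Lemma \ref{lem:rates}}\label{app:rates}
\proof We build a noiseless layer, superpose many layers, and then add an outer code.

\medskip\noindent{\bf One layer.} Draw all symbols in \eqref{eq:linear} independently and uniformly from $\mathcal{B}_Q$. Fix a user and a state, drop their indices, and let $\bar\by=\bH\bx$. Expand each entry of $\bar\by$ over $\mathbb{L}$ in the basis $1,\alpha,\ldots,\alpha^{n-1}$. The expansion is unique. Its coordinates are obtained by applying a fixed matrix $\Phi$ over $\mathbb{Q}[g_1,\ldots,g_\Gamma]$ to the vector of symbols.

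By (D) and linearity, $\bar\by$ determines $\bu_\cD$. By (S), deleting the columns of $\bu_\cS$ does not lower the rank of $\Phi$. Apply Lemma \ref{lem:entropy} to $\Phi$ and to this submatrix. For any $0<\epsilon<1$ and all large $Q$, we obtain
\begin{equation}\label{eq:leak}
I(\bu_\cS;\bar\by)=H(\bar\by)-H(\bar\by|\bu_\cS)\le\epsilon b
\end{equation}
for every user and state.

Let $\nu=\sum_kJ_kN_k$ be the number of scalar outputs. Each takes values in a finite set $\Lambda\subset\mathbb{F}$. Counting coefficients as in Lemma \ref{lem:entropy}, for a constant $C$ independent of $Q$ we have
\[
\log|\Lambda-\Lambda|\le b':=n(Q+C)^\Gamma\log(4CQ+1),
\]
and $b'/b\to n$ as $Q\to\infty$. Now fix $Q$. Let $\delta>0$ be a lower bound on the magnitudes of the nonzero elements of all $\nu$ sets $\Lambda-\Lambda$.

\medskip\noindent{\bf Many layers.} Take $\ell$ independent layers $\bx^{(1)},\ldots,\bx^{(\ell)}$ and transmit
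\[
\frac\ell\eta\sum_{e=1}^\ell\omega_e\bx^{(e)},\qquad\eta=\delta\big(2\nu\,2^{\ell b'}\big)^{-1/\kappa}.
\]
To choose the weights, draw them independently and uniformly from $\{\omega\in\mathbb{F}:|\omega|\le1\}$. Let $(\delta_1,\ldots,\delta_\ell)\in(\Lambda-\Lambda)^\ell$ be nonzero. Conditioning on all weights except one with $\delta_e\ne0$ gives
\[
\Pr\Big\{\Big|\sum_e\omega_e\delta_e\Big|\le\eta\Big\}\le(\eta/\delta)^\kappa.
\]
There are at most $\nu2^{\ell b'}$ such sequences, so these probabilities sum to at most $\frac12$. Fix weights for which none of the events occurs.

At every receive antenna, distinct sequences of layer outputs now give points more than $\ell$ apart. By Chebyshev's inequality, nearest point detection fails with probability at most $4/\ell^2$. The peak power is at most $P_\ell=C_Q\ell^4/\eta^2$, where $C_Q$ does not depend on $\ell$. Thus
\begin{equation}\label{eq:power}
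\frac\kappa2\log P_\ell=\ell b'+O(\log\ell).
\end{equation}

Let $U_m$ collect the vectors $\bu_m$ of all layers. The $U_m$ are independent, and $H(U_m)=\ell\beta_mb$. For a given user and state, let $\bar Y$ collect the noiseless outputs of all layers, and let $\hat Y$ be its detected value. The actual output is a function of $\bar Y$ plus independent noise. For large $\ell$, Fano's inequality and \eqref{eq:leak} give
\begin{eqnarray}
H(U_m|\hat Y)&\le&2\qquad(m\in\cD),\label{eq:sw}\\
H(U_m|\bar Y,U_{\cS\setminus\{m\}})&\ge&H(U_m)-I(U_\cS;\bar Y)\;\ge\;\ell(\beta_m-\epsilon)b\qquad(m\in\cS).\label{eq:pa}
\end{eqnarray}

\medskip\noindent{\bf The outer code.} We remove the residual errors and leakage by random binning, in the manner of \cite{YAG}. Messages with $\beta_m=0$ get rate zero and are ignored. For the others let
\[
R_m=\ell(\beta_m-\epsilon)b-3L-1.
\]
Take $T$ independent copies of the experiment above. By independent uniformly random maps, assign to each sequence $U_m^T$ an index $W_m$ with $\lfloor2^{TR_m}\rfloor$ values and an index $E_m$ with $2^{3T}$ values. Write $W=(W_m)_m$ and $E=(E_m)_m$. Two standard facts hold on average over the maps.

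First, by \eqref{eq:sw} and the Slepian--Wolf theorem \cite{SW}, a user with $m\in\cD$ recovers $U_m^T$, and hence $W_m$, from $(\hat Y^T,E_m)$ with vanishing error probability.

Second, let $Z$ be a finite valued variable of the experiment with $H(U_m|Z)\ge R_m+3L+1$. Outside an event of exponentially small probability, the conditional probability of $U_m^T$ given $Z^T$ is at most $2^{-T(R_m+3L+1/2)}$. Revealing $E$ costs at most $3LT$ bits of average min-entropy. By the leftover hash lemma \cite{DORS}, the law of $(W_m,Z^T,E)$ is therefore exponentially close in total variation to one in which $W_m$ is uniform and independent of $(Z^T,E)$.

Apply the second fact with $Z=(U_{m'})_{m'\ne m}$, one message at a time. By the triangle inequality, $W$ is exponentially close to being uniform and independent of $E$. By \eqref{eq:pa} we may also take $Z=(\bar Y,U_{\cS\setminus\{m\}})$. So for every user and state, $W_\cS$ is exponentially close to being uniform and independent of $(\bar Y^T,E)$.

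Now reverse the order of generation. Draw $E$ from its marginal law and give it to everyone. Draw $W$ uniformly and independently. The encoder draws $(U_m^T)_m$ from its conditional law given $(W,E)$, arbitrarily if that pair has probability zero, and draws the artificial noise as before. The joint law changes by an exponentially small amount in total variation, so the error probabilities still vanish. The logarithm of the alphabet size of $W_\cS$ is linear in $T$. Continuity of entropy therefore gives $I(W_\cS;\bar Y^T|E)\to0$.

There are finitely many users and states. Hence we can fix the maps and a value of $E$ so that the sum of all error probabilities and leakages tends to zero. Data processing bounds the leakage to the actual outputs. The rates $R_m$ are thus achievable at power $P_\ell$.

For general $P$, use the largest $\ell$ with $P_\ell\le P$. By \eqref{eq:power}, message $m$ gets $(\beta_m-\epsilon)b/b'$ DoF. Let $Q\to\infty$ and then $\epsilon\to0$. \hfill\QED

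\section{Proof of Achievability in Theorem \ref{thm:region}}\label{app:ach}
Both conditions of Lemma \ref{lem:rates} will follow from one fact about Vandermonde vectors. Write $\mathbf{m}_w(a)=(1,a,\ldots,a^{w-1})$.

\begin{lemma}\label{lem:vdm}
Let $1\le N\le M$, and let $\mathbf{c}_1,\ldots,\mathbf{c}_M\in\mathbb{L}^N$ be vectors of which any $N$ are independent. Let $r,w$ be positive integers with $Mr\le Nw$. Then the $Mr$ vectors
\[
\mathbf{c}_i\otimes\mathbf{m}_w(a_{i,e}),\qquad i=1,\ldots,M,\quad e=1,\ldots,r,
\]
are independent for all $(a_{i,e})$ outside the zero set of a nonzero polynomial over $\mathbb{L}$.
\end{lemma}
\proof Let $\pi(i,e)\in\{0,\ldots,w-1\}$ be the residue of $(i-1)r+e$ modulo $w$. Replace $\mathbf{m}_w(a_{i,e})$ by the unit vector in position $\pi(i,e)$. Each position is used at most $N$ times, because $Mr\le Nw$. It is used by distinct values of $i$, because $r\le w$. The resulting vectors are therefore independent, and some $Mr\times Mr$ minor of their matrix is nonzero. By multilinearity, this number is the coefficient of $\prod_{i,e}a_{i,e}^{\pi(i,e)}$ in the same minor of the original matrix. \hfill\QED

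\medskip
\noindent{\it Proof of achievability:} The admissible pairs $((d_m)_m,\xi)$ form a rational polytope, in which $\xi\le M$ by \eqref{eq:dec}. Its rational points are dense, so it suffices to treat one of them. Choose $n\ge2$ such that $r_m=nd_m/M$ and $\theta=n\xi/M$ are integers. Then $\sum_mr_m\le\theta\le n$. Let $\alpha=2^{1/n}$.

\medskip\noindent{\bf The signal.} For each message $m$ and antenna $i$, take a set $A_{m,i}$ of $r_m$ integers. These sets are pairwise disjoint and will be chosen at the end. Let $A_i=\bigcup_mA_{m,i}$. Antenna $i$ sends $x_i=F_i(\alpha)$, where
\[
F_i(\lambda)=\sum_{a\in A_i}u_a\prod_{a'\in A_i\setminus\{a\}}\frac{\lambda-a'}{a-a'}\;+\;\prod_{a\in A_i}(\lambda-a)\sum_{e=0}^{\theta-|A_i|-1}v_{i,e}\lambda^e.
\]
The symbols $u_a$ with $a\in\bigcup_iA_{m,i}$ form $\bu_m$, and the $v_{i,e}$ are artificial noise. This is a linear scheme with $\beta_m/n=Mr_m/n=d_m$. As the symbols range over $\mathbb{L}$, the $F_i$ range independently over all polynomials of degree less than $\theta$, and $u_a=F_i(a)$ for $a\in A_i$.

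\medskip\noindent{\bf The monomials.} For user $k$ define
\[
p_{k,i}(\lambda)=\prod_{m\in\cD_k}\prod_{a\in A_{m,i}}(\lambda-a),\qquad
\mathbf{G}^{[k]}_j=\bH^{[k]}_j\,\mathrm{diag}\big(p_{k,1}(\alpha),\ldots,p_{k,M}(\alpha)\big).
\]
Let $g_1,\ldots,g_\Gamma$ be the entries of all the matrices $\mathbf{G}^{[k]}_j$. Since $\alpha$ is irrational, each $p_{k,i}(\alpha)$ is a nonzero algebraic number. Thus the $g$'s are algebraically independent. Every channel coefficient is one of them times an element of $\mathbb{Q}(\alpha)$, as Lemma \ref{lem:rates} requires.

Fix a user and a state, and drop their indices. Put
\[
r=\sum_{m\in\cD}r_m,\qquad s=\sum_{m\in\cS}r_m,\qquad\tau=\theta-r.
\]
Multiplying \eqref{eq:dec} and \eqref{eq:sec} by $n$ gives
\begin{equation}\label{eq:counts}
Mr\le N(n-\tau),\qquad Ms\le(M-N)\tau.
\end{equation}
Let $\mathbf{g}_1,\ldots,\mathbf{g}_M$ be the columns of $\mathbf{G}$. Any $N$ of them are independent. The noiseless output is
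\begin{equation}\label{eq:out}
\bH\bx=\sum_{i=1}^M\mathbf{g}_i\,\frac{F_i(\alpha)}{p_i(\alpha)}.
\end{equation}

\medskip\noindent{\bf Condition (D).} We may assume $r\ge1$. By partial fractions,
\[
\frac{F_i(\lambda)}{p_i(\lambda)}=q_i(\lambda)+\sum_{a:\,p_i(a)=0}\frac{u_a}{p_i'(a)(\lambda-a)},\qquad\deg q_i<\tau.
\]
Since $\alpha^n=2$,
\[
\frac1{\alpha-a}=\frac{\alpha^{n-1}+a\alpha^{n-2}+\cdots+a^{n-1}}{2-a^n}.
\]
Read off the coefficients of $\alpha^{n-1},\ldots,\alpha^\tau$ in \eqref{eq:out}. The polynomials $q_i$ do not contribute to them. So $\bH\bx=\mathbf{0}$ implies
\[
\sum_{i=1}^M\;\sum_{a:\,p_i(a)=0}\frac{u_a}{p_i'(a)(2-a^n)}\;\mathbf{g}_i\otimes\mathbf{m}_{n-\tau}(a)=\mathbf{0}.
\]
By \eqref{eq:counts} and Lemma \ref{lem:vdm}, the vectors in this sum are independent if the points $a$ avoid the zeros of a nonzero polynomial. All desired symbols then vanish, which is (D).

\medskip\noindent{\bf Condition (S).} We may assume $s\ge1$, and then $N<M$ and $\tau\ge1$ by \eqref{eq:counts}. Let the columns of the $M\times(M-N)$ matrix $\mathbf{C}$ be a basis of the kernel of $\mathbf{G}$ over $\mathbb{L}$. Let $\mathbf{c}_i$ be its rows. A nonzero vector in this kernel has more than $N$ nonzero entries, so any $M-N$ of the rows are independent.

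Let $\mathbf{q}(\lambda)$ be any column of $M-N$ polynomials over $\mathbb{L}$ of degree less than $\tau$, and take
\[
F_i(\lambda)=p_i(\lambda)\,\mathbf{c}_i\mathbf{q}(\lambda).
\]
These polynomials have degree less than $\theta$. By \eqref{eq:out}, $\bH\bx=\mathbf{G}\mathbf{C}\mathbf{q}(\alpha)=\mathbf{0}$.

For $m\in\cS$ and $a\in A_{m,i}$, the corresponding symbol is $u_a=p_i(a)\,\mathbf{c}_i\mathbf{q}(a)$. Here $p_i(a)\ne0$, because $\cS$ and $\cD$ are disjoint. As a linear function of the coefficients of $\mathbf{q}$, this symbol is a nonzero multiple of $\mathbf{c}_i\otimes\mathbf{m}_\tau(a)$. Apply Lemma \ref{lem:vdm} with $M-N$ in place of $N$. By \eqref{eq:counts}, these $Ms$ functions are independent if the points avoid the zeros of a nonzero polynomial. They can then be given arbitrary values, which is (S).

\medskip\noindent{\bf The choice of points.} Regard the $g$'s as indeterminates. We have imposed finitely many conditions on the points, including distinctness. Each says that a nonzero polynomial over the rational function field in the $g$'s does not vanish. Since $\mathbb{Z}$ is infinite, some integers satisfy all the conditions. For these integers the actual numbers $g_1,\ldots,g_\Gamma$ are algebraically independent, so the conditions remain true after substitution. Lemma \ref{lem:rates} now gives the tuple $(d_m)_m$. \hfill\QED

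\section{Proof of Lemma \ref{lem:sat}}\label{app:sat}
\proof In case (a), take $M/N$ states. Their stacked matrix is invertible, so $\sum_j\dim(\bH_jV)\ge\dim V$. This is \eqref{eq:sat}.

In case (b), take $J'=M/(M-N)$ states. By genericity their kernels form a direct sum. Hence $\sum_j\dim(V\cap\ker\bH_j)\le\dim V$, and
\[
\sum_j\dim(\bH_jV)\ge(J'-1)\dim V=\frac{J'N}M\dim V.
\]

In case (c), take all $J$ states. We use a parameter count that is standard for general representations of quivers \cite{Schofield}. Suppose that
\[
f(V)=\sum_{j=1}^J\dim(\bH_jV)-\frac{JN}M\dim V
\]
has a negative minimum. Since $f$ is submodular, its minimizers are closed under sums. So there is a unique largest minimizer $V$. Its dimension $v$ satisfies $0<v<M$, because $f$ vanishes on $\{\mathbf{0}\}$ and on $\mathbb{C}^M$.

The entries of the matrices are algebraically independent. Any permutation of the matrices is therefore induced by a field automorphism of $\mathbb{C}$. Such an automorphism preserves $f$, and so maps $V$ to itself. It follows that all the spaces $\bH_jV$ have the same dimension $w$. Since $f(V)<0$, we have $w<vN/M$.

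In reduced echelon form, $V$ is described by $v(M-v)$ numbers and each $\bH_jV$ by $w(N-w)$ numbers. Complete these bases with unit vectors. In the resulting bases, $\bH_j$ has a zero block of size $(N-w)\times v$. All $JMN$ original entries are rational functions of the listed numbers and of the entries outside the zero blocks. Comparing transcendence degrees gives
\[
JMN\le v(M-v)+Jw(N-w)+J\big(MN-v(N-w)\big),
\]
that is, $J(v-w)(N-w)\le v(M-v)$. But $w<vN/M$ implies
\[
v-w>\frac{v(M-N)}M,\qquad N-w>\frac{N(M-v)}M.
\]
Hence $J<\frac{M^2}{N(M-N)}=\frac MN+\frac M{M-N}$, a contradiction.

Finally, let $J\ge M$. Case (a) covers $N=1$ and $N=M$, and case (b) covers $N=M-1$. For $2\le N\le M-2$ we have $\frac MN+\frac M{M-N}\le M$, so case (c) applies. \hfill\QED

\end{document}
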